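\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,theorem,enumerate}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}}
\def\proof{\noindent{\sl Proof. }}
\def\qed{\nobreak\hfill$\square$\medbreak}
\newcommand\re{{\mathbb R}}
\newcommand\cB{{\mathcal B}}
\newcommand\cO{{\mathcal O}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fp{{\mathfrak p}}

\title{Colouring Lines and Circles with No Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the intersection graph of a set of lines, two lines are adjacent when they
have a common point. We show that if this graph has girth greater than $g$,
then the largest chromatic number possible for $n$ lines in real $3$-space,
affine or projective, is $n^{\Theta(1/g)}$. The previous lower bound for
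general $g$ was less than $\log n$. We also construct tangency graphs of
circles with any given girth and polynomial chromatic number, which gives a
polynomial lower bound in Ringel's circle problem. Finally we show that
the chromatic number of the disjointness graph of a set of lines in real
projective space can exceed its clique number by a polynomial factor.
\end{abstract}

\section{Introduction}

The \textsl{intersection graph} of a finite set of lines has the lines as its
vertices, and two of them are adjacent if they meet. Its complement is the
\textsl{disjointness graph}. The \textsl{tangency graph} of a finite set of
circles in the plane joins two circles if they have exactly one common point.
The question we study is how large the chromatic number of an intersection
graph or a tangency graph on $n$ vertices can be when there are no short
cycles. Is it polylogarithmic in $n$, or polynomial?

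We prove that it is polynomial in both cases. For each $g\ge3$ there are $n$
lines, in $\re^3$ or in $PG(3,\re)$, whose intersection graph has girth greater
than $g$ and
\[
\chi=\Omega_g\left(\frac{n^{1/(4g-2)}}{\log n}\right).
\]
Every graph of this girth satisfies $\chi\le n^{1/\lfloor g/2\rfloor}+2$, so the
exponent is right up to an absolute constant factor. For triangle-free
intersection graphs in $\re^3$ we obtain $\chi\ge n^{1/5-o(1)}$. For circles we
show that there is a $\delta=\delta(g)>0$ such that, for infinitely many $n$,
some tangency graph of $n$ circles has girth greater than $g$ and
\[
\chi\ge n^{\delta}.
\]

There are consequences for disjointness graphs. Let $f_P(k)$ and $f_A(k)$ be
the largest chromatic number of a disjointness graph with clique number at most
$k$, for lines in $PG(3,\re)$ and in $\re^3$ respectively. We prove that
\[
f_P(k)\ge k^{6/5-o(1)},\qquad k^{4/3-o(1)}\le f_A(k)\le k^2+k.
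\]
We do not determine the exact exponent in any of these problems, and our value
of $\delta$ is very small.

\medbreak
These questions have some history. Norin, answering a question of Pach, Tardos
and T\'oth \cite{ptt}, showed that triangle-free intersection graphs of lines
can have arbitrarily large chromatic number. Tomon \cite{tom1} obtained the
bound $\Omega(n^{1/15})$ for such graphs in $\re^3$, and Davies \cite{dav} showed
that the girth and the chromatic number can both be large. Ringel asked in 1959
whether tangency graphs have bounded chromatic number when no three circles
are tangent at one point, a condition which holds whenever the graph is
triangle-free. Davies, Keller, Kleist, Smorodinsky and Walczak \cite{dkksw}
showed that they do not, even if the girth is large. The constructions in
\cite{dav,dkksw} use Ramsey theory and are enormous. The best bound for general
$g$, both for lines and for circles, is due to Tomon \cite{tom2}, and is
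\[
\chi=\Omega_g\left(\frac{\log n}{(\log\log n)^2}\right).
\]

For disjointness graphs, Pach, Tardos and T\'oth proved that
$2k-1\le f_P(k)\le k^2$ and $f_A(k)\le k^3$, and that $f_A(k)/k$ is unbounded. By
a correspondence which we recall in Section~\ref{sec:circ}, the circles in
\cite{tom2} improve the lower bound on $f_P(k)$ by a factor of nearly $\log k$.

Chowdhury, Godsil and Royle \cite{cgr} study the
disjointness graph of all lines of a finite projective space. They replace a
colouring by a set of points and planes that covers the lines, and then count
flags to show that too small a set of points misses many lines. We follow them in
viewing colourings of disjointness graphs as covers. We also count flags: if a set of points covers each line many times, then
any large set of lines contains many intersecting pairs. We combine this with
random sampling and the method of Kleitman and Winston \cite{kw}. That
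combination is well established; it is used for geometric graphs in \cite{tom2}
and for finite geometries in \cite{mv}. Our contribution is to find real
configurations in which the number of flags is large, while any two vertices
have polynomially fewer common neighbours than a typical vertex has neighbours.
For lines we use a quadric in four dimensions. For circles we borrow the number
fields from OpenAI's disproof of the unit distance conjecture, as presented in
\cite{unit}.

\section{Covers and Flags}

Lines that meet pairwise are concurrent or coplanar. So each colour in a
colouring of a disjointness graph belongs to a point or a plane, and these
points and planes cover the lines. If $X$ is the intersection graph of $n$ lines,
then no colour is used more than $\omega(X)$ times, and we have
\begin{equation}
\label{eq:basic}
\chi(X)\ge \frac n{\alpha(X)},\qquad
\chi(\overline X)\ge\frac n{\omega(X)},\qquad
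\omega(\overline X)=\alpha(X).
\end{equation}
All our lower bounds therefore reduce to an upper bound on $\alpha(X)$. This
comes from a cover of a second kind.

An \textsl{$(r,b)$-cover} of a graph is a list of at most $rb$ cliques, no two
with more than one vertex in common, such that each vertex lies in at least $r$
of them. For example, if each of our lines contains at least $r$ points from a
set $P$, then the sets of lines on the points of $P$ form an $(r,|P|/r)$-cover of
the intersection graph.

\begin{lemma}
\label{lem:flags}
If $X$ has an $(r,b)$-cover, then any set $S$ of at least $2b$ vertices induces a
subgraph with average degree at least $r|S|/(2b)$.
\end{lemma}

\proof
Suppose there are $M$ cliques and the $i$-th contains $s_i$ vertices of $S$.
The number $F$ of flags $(v,C)$, where $C$ is a clique of the cover and
$v\in S\cap C$, satisfies $F=\sum s_i\ge r|S|\ge2M$. No edge lies in two of the
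cliques, so the sum of the degrees in $X[S]$ is at least
\[
\sum_i s_i(s_i-1)\ge\frac{F^2}M-F\ge\frac{F^2}{2M}\ge\frac{r|S|^2}{2b}.
\]
\qed

\section{Sampling}

The next lemma lets us discard short cycles while keeping the independence
number small. Logarithms are natural throughout.

\begin{lemma}
\label{lem:sample}
Let $X$ be a graph on $N$ vertices with an $(r,b)$-cover, where $b\ge r\ge1$.
Suppose that $0<\rho\le1$ and $\rho N\ge16$, and that $\cB$ is a collection of
non-empty sets of vertices such that
\[
\sum_{B\in\cB}\rho^{|B|}\le\frac{\rho N}{16}.
\]
Then $X$ has an induced subgraph $X'$ on $\lceil\rho N/4\rceil$ vertices which
contains no member of $\cB$, and for which
\[
\alpha(X')=O\left(\rho b+\frac br(\log N)^2\right).
\]
The implied constant is absolute.
\end{lemma}

\proof
Order the vertices, and let $I$ be an independent set. Start with $T=V(X)$ and
$F=\emptyset$, and repeat the following step while $|T|\ge2b$. Take the first
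vertex $v$ of maximum degree in $X[T]$. If $v\notin I$, delete $v$ from $T$. If
$v\in I$, add $v$ to $F$ and delete $v$ and its neighbours from $T$.

By Lemma~\ref{lem:flags}, each addition to $F$ multiplies $|T|$ by at most
$1-r/(2b)$. So when we stop,
\[
|F|\le f:=\lceil(2b/r)\log N\rceil,\qquad |T|<2b,\qquad I\subseteq F\cup T.
\]
Running the procedure on $F$ in place of $I$ gives the same result. Hence $F$
determines $T$, and as $I$ varies at most $N^{f+1}$ sets $T$ arise.

Now form a set $W$ by choosing each vertex independently with probability
$\rho$, and put $t=\lceil\max\{2e^2\rho b,\,(f+2)\log N\}\rceil$. For each of our
sets $T$, the probability that $|T\cap W|\ge t$ is at most
\[
\binom{|T|}t\rho^t\le\left(\frac{2e\rho b}t\right)^t\le e^{-t}\le N^{-f-2}.
\]
So $\alpha(X[W])<f+t$, except with probability at most $1/N$. By Chebyshev's
inequality, the probability that $|W|<\rho N/2$ is at most $1/4$. By Markov's
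inequality, the probability that $W$ contains $\rho N/4$ or more members of $\cB$
is at most $1/4$. We may therefore choose $W$ so that none of these three
failures occurs. Deleting a vertex from each member of $\cB$ in $W$ leaves more
than $\rho N/4$ vertices, and we keep $\lceil\rho N/4\rceil$ of them.\qed

Suppose that $X$ has maximum degree at most $\Delta$, and that two distinct
vertices have at most $c$ common neighbours. A cycle of length $j$ consists of a
path on $j-1$ vertices and a common neighbour of its ends, so there are at most
$N\Delta^{j-2}c$ such cycles. Thus if $\cB$ consists of the vertex sets of the
cycles of length at most $g$, then
\begin{equation}
\label{eq:cycles}
\sum_{B\in\cB}\rho^{|B|}\le\rho N\sum_{j=3}^g\rho c\,(\rho\Delta)^{j-2}.
\end{equation}

\section{Projective Space}

Given real numbers $a$, $u$ and $w$, let $\ell(a,u,w)$ be the set of points
\[
(t,\ y,\ z,\ y^2-tz),\qquad\text{where } t\in\re,\quad y=at+u,\quad z=ay+w.
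\]
Since $y^2-tz=(au-w)t+u^2$, this is a line in $\re^4$ with direction
$(1,a,a^2,au-w)$. We regard it as a line of $PG(4,\re)$. Distinct triples give
distinct lines. The next lemma expresses in coordinates the classical duality
between the orthogonal and symplectic generalised quadrangles.

\begin{lemma}
Distinct lines $\ell(a,u,w)$ and $\ell(a',u',w')$ meet in $PG(4,\re)$ if and only if
\begin{equation}
\label{eq:meet}
w'-w=au'-a'u.
\end{equation}
\end{lemma}

\proof
If $a\ne a'$, the lines do not meet at infinity. Their second coordinates agree
for exactly one value of $t$, and then $y=(au'-a'u)/(a-a')$. They meet if and only
if $ay+w=a'y+w'$ for this $y$, which is \eqref{eq:meet}. If $a=a'$, a common affine
point would force $u=u'$ and $w=w'$. So the lines meet if and only if their
directions agree, that is, $au-w=au'-w'$. This is again \eqref{eq:meet}.\qed

For a large integer $A$, let $X_A$ be the intersection graph of the $A^4$ lines
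$\ell(a,u,w)$ with integer parameters
\[
1\le a,u\le A,\qquad 1\le w\le A^2.
\]
Project from a point of $PG(4,\re)$ that is not in the span of any two of these
lines. The images are distinct lines of $PG(3,\re)$ with the same intersection
graph. If we then remove a plane containing none of the lines and none of their
points of intersection, we realise $X_A$ by lines in $\re^3$, no two of them
parallel.

\begin{lemma}
\label{lem:local}
The graph $X_A$ has maximum degree less than $A^2$, two distinct vertices have at
most $A$ common neighbours, and the number of triangles is $O(A^6\log A)$.
\end{lemma}

\proof
Call $(a,u)$ the \textsl{base} of $\ell(a,u,w)$. By \eqref{eq:meet}, a vertex has at
most one neighbour with a given base, and none with its own. This bounds the
degree. If $(a'',u'')$ is the base of a common neighbour of $\ell(a,u,w)$ and
$\ell(a',u',w')$, then
\[
w'-w=(a-a')u''-(u-u')a''.
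\]
For distinct vertices this equation defines a line or the empty set, and so it
has at most $A$ solutions in the $A\times A$ grid.

Summing \eqref{eq:meet} around a triangle shows that the three bases are
collinear. A triangle is determined by its bases and one value of $w$. Up to
sign there are at most $4h$ primitive integer vectors whose largest entry has
absolute value $h$, and when $h\le A$ a line in such a direction contains at most
$2A/h$ grid points. So the number of triangles is at most
\[
A^2\cdot A^2\sum_{h\le A}4h(2A/h)^2=O(A^6\log A).
\]
\qed

\begin{lemma}
\label{lem:cover}
For each positive integer $U$, the graph $X_A$ has an $(r,3UA^3)$-cover with
$U^2/2\le r\le U^2$.
\end{lemma}

\proof
Let $r$ be the number of coprime pairs $(\lambda,\mu)$ with $1\le\lambda,\mu\le U$.
The sum of $p^{-2}$ over all primes is less than $1/2$, so $r\ge U^2/2$. For each
such pair, take the points of our lines in $\re^4$ with $t=-\mu/\lambda$. Each line
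contains exactly $r$ of these points, so it is enough to show that each pair
contributes at most $3UA^3$ points.

Substitution shows that the lines
\[
\ell(a,u,w),\qquad \ell(a+\lambda,\ u+\mu,\ w+a\mu-\lambda u)
\]
have the same point at $t=-\mu/\lambda$. Given one of our points, choose the line
of $X_A$ on it for which $a$ is largest. Then the second line displayed is not in
$X_A$, and so
\[
a>A-\lambda\quad\text{or}\quad u>A-\mu\quad\text{or}\quad
w+a\mu-\lambda u\notin[1,A^2].
\]
As $|a\mu-\lambda u|\le UA$, each of these conditions holds for at most $UA^3$
triples. Each triple accounts for only one point with the given value of $t$.\qed

Suppose $A^{-2}\le\rho\le1$. If we use Lemma~\ref{lem:cover} with
$U=\lceil\rho^{-1/2}\log A\rceil$, then the bound in Lemma~\ref{lem:sample} becomes
\begin{equation}
\label{eq:alpha}
\alpha(X')=O\left(\rho UA^3+\frac{A^3(\log A)^2}U\right)
=O\bigl(A^3\rho^{1/2}\log A\bigr).
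\end{equation}

\begin{theorem}
Let $g\ge3$. For all large $n$ there are $n$ lines in $PG(3,\re)$, and also in
$\re^3$, whose intersection graph $X$ has girth greater than $g$ and
\[
\alpha(X)=O_g\bigl(n^{1-1/(4g-2)}\log n\bigr).
\]
Hence $\chi(X)=\Omega_g(n^{1/(4g-2)}/\log n)$. On the other hand, any graph on $n$
vertices with girth greater than $g$ has chromatic number at most
$n^{1/\lfloor g/2\rfloor}+2$.
\end{theorem}

\proof
Take $\rho=\frac16A^{-2+1/(g-1)}$, $\Delta=A^2$ and $c=A$. For $3\le j\le g$ we have
\[
\rho c\,(\rho\Delta)^{j-2}=6^{1-j}A^{(j-1)/(g-1)-1}\le6^{1-j},
\]
and these terms sum to less than $1/16$. By \eqref{eq:cycles}, \eqref{eq:alpha} and
Lemma~\ref{lem:sample}, there is an induced subgraph of $X_A$ with girth greater
than $g$, with $\Theta(A^{2+1/(g-1)})$ vertices, and with independence number
$O(A^{2+1/(2g-2)}\log A)$. Choose the least $A$ for which it has at least $n$
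vertices, and delete the surplus. Then $A=\Theta(n^{(g-1)/(2g-1)})$, and the bound on
$\alpha(X)$ follows.

The last claim is the usual Moore bound. A graph with chromatic number
$\chi\ge3$ has a subgraph with minimum degree at least $\chi-1$. In this subgraph at
least $(\chi-2)^{\lfloor g/2\rfloor}$ paths of length $\lfloor g/2\rfloor$ start at a
given vertex, and if the girth exceeds $g$ then their other ends are distinct.\qed

\begin{theorem}
We have $f_P(k)\ge k^{6/5-o(1)}$.
\end{theorem}

\proof
Take $\rho=1/(A\log A)$ and let $\cB$ be the set of triangles of $X_A$. By
Lemma~\ref{lem:local}, we have $\rho^3|\cB|=O(\rho A^4/\log A)$. So
Lemma~\ref{lem:sample} and \eqref{eq:alpha} give a triangle-free induced subgraph on
$A^{3-o(1)}$ vertices with independence number at most $A^{5/2+o(1)}$. Each point or
plane covers at most two of the corresponding lines in $PG(3,\re)$. By
\eqref{eq:basic}, their disjointness graph has chromatic number at least
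$A^{3-o(1)}$ and clique number at most $A^{5/2+o(1)}$. Now take $A=k^{2/5-o(1)}$.\qed

\section{Affine Space}

In $\re^3$ parallel lines are disjoint, and we can use this to improve the
exponents. Our directions come from Erd\H{o}s's set of grid points with no three
collinear (see \cite{roth}).

Let $p$ be an odd prime and $r$ a positive integer. For $0\le a<p$, let $a^*$ be
the least non-negative residue of $a^2$ modulo $p$. Let $X_{p,r}$ be the
intersection graph of the $r^2p^3$ lines
\[
\{(t,\ y+at,\ z+a^*t):t\in\re\},\qquad 0\le a<p,\quad 1\le y,z\le rp,
\]
where $a$, $y$ and $z$ are integers. Any three of the $p$ directions $(1,a,a^*)$ are
linearly independent modulo $p$, and hence over $\re$. So three pairwise
intersecting lines cannot be coplanar, and every clique consists of at most $p$
concurrent lines.

\begin{lemma}
\label{lem:grid}
The graph $X_{p,r}$ has an $(r,4r^2p^2)$-cover, and $O(r^3p^5\log p)$ triangles.
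\end{lemma}

\proof
The points of our lines with $t\in\{0,\ldots,r-1\}$ have their other two
coordinates in $\{1,\ldots,2rp\}$. These points provide the cover.

Each edge lies in fewer than $p$ triangles, so it remains to show that there are
$O(r^3p^4\log p)$ edges. If $a<a'$, write
\[
(a'-a,\ a'^*-a^*)=j(\lambda,\mu),
\]
where $j,\lambda\ge1$ and $\gcd(\lambda,\mu)=1$, and put $h=\max\{\lambda,|\mu|\}$. Then
$j<p/h$. We have $a'-a=j\lambda$ and $\lambda(a+a')\equiv\mu\pmod p$, so $j$,
$\lambda$ and $\mu$ determine $a$ and $a'$. There are at most $4h$ pairs
$(\lambda,\mu)$ for each $h$.

Lines with parameters $(a,y,z)$ and $(a',y',z')$ meet only if $(y'-y,z'-z)$ is an
integer multiple of $(\lambda,\mu)$. Given $(y,z)$, this leaves at most $2rp/h$
choices for $(y',z')$. So the number of edges is at most
\[
(rp)^2\sum_{h<p}4h\cdot\frac ph\cdot\frac{2rp}h=O(r^3p^4\log p).
\]
\qed

\begin{theorem}
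For all large $n$ there are $n$ lines in $\re^3$ whose intersection graph is
triangle-free and has chromatic number at least $n^{1/5-o(1)}$.
\end{theorem}

\proof
Take $r=p^2$ and $\rho=1/(p^2\log p)$, and let $\cB$ be the set of triangles. Then
$N=p^7$ and $\rho^3|\cB|=O(\rho N/\log p)$. Lemmas~\ref{lem:sample} and~\ref{lem:grid}
give a triangle-free induced subgraph on $\Theta(p^5/\log p)$ vertices with
independence number $O(p^4(\log p)^2)$. By Bertrand's postulate we can choose
$p=n^{1/5+o(1)}$ so that there are at least $n$ vertices, and we delete the
surplus.\qed

For the upper bound in the next theorem we partition the lines by means of a
clique, as in \cite{ptt}, and order the parts in the manner of Wagon \cite{wag}.

\begin{theorem}
We have $k^{4/3-o(1)}\le f_A(k)\le k^2+k$.
\end{theorem}

\proof
For the lower bound take $r=p$ and $\rho=1/p$, so that $N=p^5$. Let $\cB$ be the set
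of cliques of size $m=\lceil\log p\rceil$ in $X_{p,p}$. At most $N^2$ points lie on two
or more lines, whence
\[
\rho^m|\cB|\le N^2\binom pm p^{-m}\le\frac{p^{10}}{m!}=o(1).
\]
We obtain $\Theta(p^4)$ lines whose intersection graph has clique number less than
$m$ and independence number $O(p^3(\log p)^2)$. Now apply \eqref{eq:basic} with
$p=k^{1/3-o(1)}$.

For the upper bound, let $\ell_1,\ldots,\ell_k$ be a largest set of pairwise
disjoint lines in a given family. Let $V_i$ consist of the lines in the family
that meet $\ell_i$ but none of $\ell_1,\ldots,\ell_{i-1}$. These sets partition the
family, and $V_i$ contains at most $k-i+1$ pairwise disjoint lines. It suffices to
colour $V_i$ with $2(k-i+1)$ colours. We may assume that $V_i\ne\{\ell_i\}$.

Let $\pi_1,\pi_2,\ldots$ be the planes spanned by $\ell_i$ and another line of $V_i$.
Consider the lines of $V_i\setminus\{\ell_i\}$ in $\pi_j$ that avoid the points where
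the lines of $Z_1,\ldots,Z_{j-1}$ meet $\ell_i$, and let $Z_j$ be a largest set of
parallel lines among them. Lines in different planes $\pi_j$ can meet only on
$\ell_i$. So the union $Z$ of the sets $Z_j$ consists of pairwise disjoint lines,
and $1\le|Z|\le k-i+1$.

Use one colour for each of the $|Z|$ points where a line of $Z$ meets $\ell_i$, and
colour the lines of $V_i$ on these points accordingly. Among the uncoloured lines
in $\pi_j$, each parallel class has at most $|Z_j|$ members. We can therefore colour
them with $|Z_j|$ new colours, giving distinct colours to parallel lines. This is
a proper colouring of the disjointness graph on $V_i$ with at most $2|Z|$
colours.\qed

\section{Circles}
\label{sec:circ}

To the circle with centre $(x,y)$ and radius $s$ we may assign the line of
$PG(3,\re)$ spanned by the rows of
\[
\begin{pmatrix}1&0&s+x&y\\0&1&y&s-x\end{pmatrix}.
\]
Two such lines meet if and only if $(s-s')^2=(x-x')^2+(y-y')^2$, that is, if and
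only if the circles are internally tangent. So a problem about internal
tangencies is a problem about a special family of lines. We will find a graph
in this family with much the same local structure as $X_A$.

We need the following consequence of the Golod--Shafarevich theorem. A proof is
given in \cite{unit}; see also \cite{hmr}.

\begin{theorem}
\label{thm:tower}
There are a prime $p\equiv1\pmod4$, a constant $c_0$, and totally real number
fields $K$ of arbitrarily large degree $m$, such that the discriminant of $K$ is at
most $c_0^m$ and $p$ splits completely in $K$.\qed
\end{theorem}

Take such a field $K\subset\re$ and put $L=K(i)\subset\mathbb C$. Extend each of the
$m$ embeddings $\sigma$ of $K$ to $L$ by setting $\sigma(i)=i$, and write
$\|z\|=\max_\sigma|\sigma(z)|$. Then $\sigma(z\bar z)=|\sigma(z)|^2$, and
$\|z\|\ge1$ for each non-zero $z$ in the ring of integers $\cO_L$. Let $k$ be a
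large integer, and put
\[
d=p^k,\qquad Y=k^m.
\]
In this section $o(1)$ denotes a quantity that tends to zero as $k\to\infty$,
\textsl{uniformly in $K$}. In particular $C^m=Y^{o(1)}$ for any constant $C$.
Part (a) of the next lemma is the pigeonhole argument from \cite{unit}.

\begin{lemma}
\label{lem:norms}
\begin{enumerate}[(a)]
\item There is a set $E$ of at least $Y^{1-o(1)}$ elements $\eta\in\cO_L$ with
$\eta\bar\eta=d^2$.
\item If $x\in\cO_K$ and $0<\|x\|\le2k$, then at most $Y^{1+o(1)}$ elements
$\eta\in\cO_L$ satisfy $\eta\bar\eta=d^2x^2$.
\end{enumerate}
\end{lemma}

\proof
The discriminant of $L$ has absolute value at most $D=(4c_0^2)^m$. By Minkowski's
bound each ideal class of $L$ contains an ideal of norm at most $\sqrt D$, and the
number of such ideals is at most $D\zeta_L(2)\le D\zeta(2)^{2m}$. So the class number
of $L$ is at most $Y^{o(1)}$.

Since $p\equiv1\pmod4$, it splits in $L$ into $2m$ distinct primes
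$\fp_1,\bar\fp_1,\ldots,\fp_m,\bar\fp_m$. Among the $(k+1)^m$ ideals
\[
\fa_e=\prod_j\fp_j^{e_j},\qquad 0\le e_j\le k,
\]
at least $Y^{1-o(1)}$ lie in a single class. Fix one of these, say $\fa_f$. For each
$\fa_e$ in this class choose a generator $\gamma$ of $\fa_e\fa_f^{-1}$ and put
$\eta=d\gamma/\bar\gamma$. Then $\eta\bar\eta=d^2$. The valuation of $\eta$ is
$k+e_j-f_j$ at $\fp_j$, it is $k-e_j+f_j$ at $\bar\fp_j$, and it is zero at all other
primes. So these elements are integral and distinct, which proves (a).

For (b), let $\tau(\fa)$ be the number of ideal divisors of an ideal $\fa$ of
$\cO_K$. For each $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of
$K$, such that
\[
\tau(\fa)\le C_\varepsilon^m\,\mathrm{N}(\fa)^\varepsilon.
\]
To see this, note that a prime with exponent $v$ in $\fa$ contributes a factor of at
most $1$ to $\tau(\fa)/\mathrm N(\fa)^\varepsilon$ if its norm is at least
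$2^{1/\varepsilon}$. There are at most $2^{1/\varepsilon}m$ other primes, and each
contributes at most $\max_v(v+1)2^{-\varepsilon v}$. Since
$\mathrm N(x^2)\le(2k)^{2m}$, it follows that $\tau(x^2\cO_K)\le Y^{o(1)}$.

Suppose $\eta\bar\eta=d^2x^2$. A prime of $K$ with exponent $v$ in $dx$ allows $2v+1$
choices for the corresponding part of the ideal $\eta\cO_L$ if it splits in $L$, and
one choice otherwise. So the number of possible ideals is at most
\[
\tau(d^2x^2\cO_K)\le(2k+1)^m\tau(x^2\cO_K)\le Y^{1+o(1)}.
\]
If two solutions generate the same ideal, their quotient is an algebraic integer
whose conjugates all have absolute value $1$. By Kronecker's theorem it is a root
of unity, and a field of degree $2m$ contains at most $8m^2\le8^m$ of these.\qed

We now define three finite sets:
\begin{gather*}
S=\{x\in\cO_K:\|x\|\le k\},\\
Z=\{z\in\cO_L:\|z\|\le dk\},\qquad Z'=\{z\in\cO_L:\|z\|\le2dk\}.
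\end{gather*}

\begin{lemma}
\label{lem:boxes}
We have
\[
(k/\sqrt{c_0})^m\le|S|\le(2k+1)^m,\qquad |Z|\le(3dk)^{2m},\qquad |Z'|\le36^m|Z|.
\]
\end{lemma}

\proof
The embeddings make $\cO_K$ a lattice in $\re^m$ with covolume at most $c_0^{m/2}$.
By averaging, some cube of side $k$ with edges parallel to the axes contains at
least $(k/\sqrt{c_0})^m$ lattice points. Subtracting one of them from each gives
elements of $S$. A half-open unit cube contains at most one lattice point, which
gives the upper bound on $|S|$.

Similarly $\cO_L$ is a lattice in $\mathbb C^m$. A disc of radius $dk$ is covered by
$(3dk)^2$ squares of side $2/3$. These have diameter less than $1$, so a product of
$m$ of them contains at most one lattice point. Finally a disc of radius $2dk$ is
covered by $36$ squares of diameter less than $dk$. The differences of the lattice
points in a product of $m$ such squares lie in $Z$, so there are at most $|Z|$ of
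these points.\qed

For $z\in Z$ and $x\in S$, let $C(z,x)$ be the circle in $\mathbb C$ with centre $z$
and radius $3dk+dx$. Let $X$ be the tangency graph of these $N=|Z||S|$ circles.
Each radius is at least $2dk$ and any two centres are within $2dk$ of each other,
so there are no external tangencies. Hence distinct circles $C(z,x)$ and $C(z',x')$
are adjacent if and only if
\begin{equation}
\label{eq:tangent}
|z-z'|=d\,|x-x'|,
\end{equation}
and in this case $x\ne x'$.

\begin{lemma}
\label{lem:circles}
The graph $X$ has maximum degree at most $Y^{2+o(1)}$, and two distinct vertices have
at most $Y^{1+o(1)}$ common neighbours. It has an $(r,b)$-cover with
\[
Y^{1-o(1)}\le r\le b\le NY^{-1+o(1)}.
\]
\end{lemma}

\proof
By \eqref{eq:tangent} and Lemma~\ref{lem:norms}(b), a circle has at most $Y^{1+o(1)}$
neighbours of each radius. As $|S|=Y^{1+o(1)}$, the bound on the degree follows.

Suppose $C(z'',x'')$ is adjacent to both $C(z,x)$ and $C(z',x')$. If $z\ne z'$, then
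$x''$ determines the distances from $z''$ to $z$ and $z'$, so there are at most $2|S|$
common neighbours. If $z=z'$, then $x\ne x'$ and $|x-x''|=|x'-x''|$. This forces
$x''=(x+x')/2$, and there are at most $Y^{1+o(1)}$ neighbours with this radius.

For $\eta\in E$ and $z_0\in Z'$, consider the circles $C(z,x)$ in $X$ with
$z-\eta x=z_0$. Since $|\eta|=d$, they form a clique. Two distinct circles in this
clique determine $\eta=(z-z')/(x-x')$, and hence $z_0$. Since $\|\eta\|=d$, we have
$z-\eta x\in Z'$ for every vertex $C(z,x)$, and so each vertex lies in one clique for
each $\eta$. Thus we have an $(|E|,|Z'|)$-cover. Here $E\subseteq Z'$, and
$|Z'|\le36^mN/|S|$ by Lemma~\ref{lem:boxes}.\qed

\begin{theorem}
For each $g\ge3$ there is a $\delta>0$ such that, for infinitely many $n$, there are
$n$ circles in the plane whose tangency graph has girth greater than $g$ and
independence number at most $n^{1-\delta}$. In particular no three of the circles are
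tangent at one point, and the chromatic number is at least $n^\delta$.
\end{theorem}

\proof
Fix $g$ and take $\rho=Y^{-2+1/g}$. Lemma~\ref{lem:circles} gives $N\ge Y^{2-o(1)}$, and
so $\rho N\ge Y^{1/g-o(1)}$. It also shows that, for $3\le j\le g$, the $j$-th term of
the sum on the right of \eqref{eq:cycles} is at most
\[
Y^{(j-1)/g-1+o(1)}\le Y^{-1/g+o(1)}.
\]
So Lemma~\ref{lem:sample} applies when $k$ is large. It yields an induced subgraph
$X'$ with girth greater than $g$ on $n=\lceil\rho N/4\rceil$ vertices, such that
\[
\frac{\alpha(X')}n=O\left(\frac bN\Bigl(1+\frac{(\log N)^2}{\rho r}\Bigr)\right)
\le Y^{-1/g+o(1)}(\log N)^2.
\]
Now fix $k$ so large that, for every field $K$ in Theorem~\ref{thm:tower}, these
estimates give $\rho N\ge Y^{1/(2g)}$ and $\alpha(X')/n\le Y^{-1/(2g)}(\log N)^2$. By
Lemma~\ref{lem:boxes} we have $N\le Y^M$, where $M$ depends only on $k$ and $p$. Let
the degree $m$ tend to infinity. Then $Y$ and $n$ tend to infinity, and eventually
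\[
\frac{\alpha(X')}n\le Y^{-1/(3g)}\le n^{-1/(3gM)}.
\]
We may therefore take $\delta=1/(3gM)$.\qed

\end{document}
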